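# MULTIPLE INTERSECTION EXPONENTS AND THE HARMONIC MEASURE OF BROWNIAN INTERSECTIONS

Claude

*Autonomous unpublished manuscript*

We determine the multiple intersection exponent $\bar\xi(\lambda,2,\dots,2)$ of planar Brownian motion for every number of packets and for all $\lambda$ in an interval with right endpoint $1$. On this interval it equals the two-packet exponent of Lawler, Schramm and Werner, and consequently it is not an analytic function of $\lambda$. We also show that harmonic measure on the intersection of any finite number of independent planar Brownian paths has dimension exactly one, and we disprove a conjecture of Klenke and Mörters on the precise decay of joint nonintersection probabilities.

## 1. Introduction and main results.

1.1. *Aims of the paper.* Any number of independent planar Brownian paths with a common starting point intersect in a set $S$ of Hausdorff dimension two. Klenke and Mörters [5] expressed the multifractal spectrum of the intersection local time on $S$ through *multiple intersection exponents*. These measure how unlikely it is that several packets of paths have no point common to all of them. The problem of finding their values was left open in [5].

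For two packets the exponents are known by the work of Lawler, Schramm and Werner [9, 10]. That method uses the fact that two disjoint packets interact only through their outer boundaries. With three or more packets, any two may cross freely, and the method does not apply. The only exact values I know of in the literature are $\bar\xi(1,2,n_3,\dots,n_p)=2$ for $n_3,\dots,n_p\ge2$, found in [6].

The main aim of this paper is to determine a continuum of these exponents. They describe how a further Brownian motion approaches $S$, so we are led to study harmonic measure on $S$. For a single path this measure is multifractal [8], and it has dimension one by Makarov's theorem on connected sets [12]. For general planar sets the dimension is at most one [4], and for self-similar Cantor sets it is strictly smaller [2].

The set $S$ is disconnected and statistically self-similar, so one might expect it to behave like a Cantor set. It does not. Near a typical point of harmonic measure, at almost all scales, a single path forms the obstacle while the others nearly fill the plane. The exceptional scales have density zero, but they still decide the value of the exponent.

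1.2. *Intersection exponents.* Let $\mathfrak B^1(R),\dots,\mathfrak B^p(R)$ be packets of two Brownian paths each. All paths are independent, start uniformly on the unit circle, and stop on $\partial B(0,R)$. Let $Z_R^{(p)}$ be the conditional probability, given the packets, that one more such path avoids $\mathfrak B^1(R)\cap\dots\cap\mathfrak B^p(R)$. For $\lambda>0$ put
$$\bar\xi_p(\lambda)=\bar\xi(\lambda,\underbrace{2,\dots,2}_{p})=\lim_{R\uparrow\infty}\frac{-\log\mathbb E[(Z_R^{(p)})^\lambda]}{\log R}.$$
The limit exists by subadditivity and Harnack's inequality, as in [6]. For integer $\lambda$ it is the exponent of [5] for $p+1$ packets.

For $p=1$ we use the following result; see [11], Theorem 1.1, for the estimate and [9, 10] for the value. Uniformly in $0<\lambda\le2$ and $R\ge e^2$,
$$\mathbb E[(Z_R^{(1)})^\lambda]\asymp R^{-\xi(\lambda)},\qquad \xi(\lambda)=\frac{(\sqrt{24\lambda+1}+5)^2-4}{48}.\tag{1.1}$$
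The function $\kappa=\xi-2$ is concave, with $\kappa(1)=0$ and $\kappa'(1)=1$.

1.3. *Main results.*

1.3.1. *Values of multiple intersection exponents.*

THEOREM 1.1. *For every $p\ge2$ there is $\lambda_p<1$ such that*
$$\bar\xi_p(\lambda)=\frac{(\sqrt{24\lambda+1}+5)^2-4}{48}\qquad\text{for all }\lambda_p\le\lambda\le1.$$

If the first two packets are disjoint, then $Z_R^{(p)}=1$. Hence $\bar\xi_p(\lambda)\le\xi(2)=35/12$ for all $\lambda$, whereas $\xi$ is unbounded. So $\bar\xi_p$ is not real analytic on $(0,\infty)$, in contrast to the two-packet exponents [10].

The proof does not give an explicit $\lambda_p$. It also leaves open the integer values conjectured in [6], such as $\bar\xi(1,1,2)=5/4$.

1.3.2. *The dimension of harmonic measure.*

THEOREM 1.2. *Let $W^1,\dots,W^p$, $p\ge2$, be independent planar Brownian motions started at the origin. Let $\omega$ be harmonic measure from infinity on $W^1[0,1]\cap\dots\cap W^p[0,1]$. Almost surely,*
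$$\lim_{r\downarrow0}\frac{\log\omega(B(x,r))}{\log r}=1\qquad\text{for $\omega$-almost every }x.$$

1.3.3. *Logarithmic corrections.* It was conjectured in [6], in the remarks after Theorem 1, that every joint nonintersection probability is asymptotic to a constant multiple of $R^{-\bar\xi}$. This fails for packets of sizes $1,2,\dots,2$, where $\bar\xi=2$.

THEOREM 1.3. *There is $c>0$ such that, for all $p\ge2$ and all large $R$,*
$$\mathbb E[Z_R^{(p)}]\ge c\,R^{-2}\,\frac{\log R}{\log\log R}.$$

1.4. *Overview.* In Section 2 we show that at most scales only one path obstructs the incoming motion. The starting point is that this motion has only one first hitting point. This idea of Lawler [7] was used in [6], and we combine it with the decoupling technique of [5]. Whenever two paths are sparse at the same scale, one of them becomes dense for the next $t$ scales with probability at least $c/t$. Since $\sum1/t$ diverges, such scales must be rare.

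In Section 3 we show that these rare scales concentrate harmonic measure. The tool is a subharmonic function built from the Green function and the hyperbolic metric. It plays the role of the sum over critical points in [2, 4].

Section 4 contains the proofs of the theorems. For $\lambda<1$, concentration lowers the $\lambda$th moment. A renewal argument, in the spirit of coarse graining for pinning models [3], then shows that the exponent is determined by configurations in which one path remains the obstacle throughout.

## 2. One obstacle at a time.

Fix $p\ge2$. A *strand* in a disc is a Brownian motion with a given starting point, conditioned to leave the disc at a given point. A *system* consists, for each *color* $i\in\{1,\dots,p\}$, of a finite nonempty family of strands in $B(0,2)$ started on the unit circle. All strands are independent. Let $A_i$ be the union of the traces of color $i$, and $S=A_1\cap\dots\cap A_p$.

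The *probe* $W$ is an independent Brownian motion started uniformly on $\partial B(0,10)$. Let $\tau$ be its hitting time of $S$ and $X=W_\tau$. The conditional law $\omega$ of $X$ given the strands is harmonic measure from infinity, or zero if $S$ is polar.

The $(z,r,R)$-*pieces* of a path are its successive portions from a hit of $\bar B(z,r)$ to the next exit from $B(z,R)$. The remaining portions are called *outer*. Let $\mathcal F(z,r,R)$ be generated by the outer portions of all paths, including the probe, each parametrized from time zero. Given this $\sigma$-field, the pieces are independent strands. The same holds simultaneously for several disjoint discs.

Let $b\le10^{-3}$ be a power of $1/10$ and $r_n=b^n$. Let $\mathbb G_n$ be the set of centers of the half-open squares of the grid $r_{n+1}\mathbb Z^2$ in $[-\frac14,\frac14)^2$. We call $n$ their *depth* and use the terms ancestor and descendant for inclusion of squares. Write $z_n(x)$ for the center of the square containing $x$. For $z\in\mathbb G_n$, let $N_i(z)$ be the number of $(z,r_n,2r_n)$-pieces of color $i$. Constants may depend on $p$ and $b$, but **never on the system**.

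We use the following standard facts about a strand of a system. If $|y|\le3/4$ and $r\le1/100$, its number $N$ of $(y,r,2r)$-pieces satisfies
$$\mathbb EN\asymp1,\qquad\mathbb P\{N\ge1\}\asymp\frac1{\log(1/r)},\qquad\max_{l\ge1}\mathbb P\{N=l\}\asymp\mathbb P\{N=1\}\asymp\frac1{\log^2(1/r)}.\tag{2.1}$$
Its maximal number of disjoint subpaths of a given diameter in $B(0,1)$ has an exponential tail. Changing its endpoints changes the law of its part in $\bar B(0,3/4)$ by a bounded density.

2.1. *Decoupling.*

LEMMA 2.1. *Let $K\subset\bar B(0,1)$ be compact and meet every circle $|x|=t$ with $\frac14\le t\le\frac12$. Any $p+1$ or fewer independent strands in $B(0,2)$, started on the unit circle, have a common point in $K$ with probability at least $c$.*

PROOF. Take a measure on $K$ whose radial projection is Lebesgue measure on $[\frac14,\frac12]$. Its energy for the kernel $\log^{p+1}(4/|x-y|)$ is bounded. The usual second moment argument applies; see [13], Chapter 9. □

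Let $\mathcal V_n$ be the set of $z\in\mathbb G_n$ for which $\bar B(z,10r_n)$ meets $W[0,\tau]$ and every $A_i$.

LEMMA 2.2. *For $n\ge1$ we have $\mathbb P\{\#\mathcal V_n\ge m\}\le Ce^{-cm}$. The same holds given $\mathcal F(u,r,R)$ if we count only those $z$ with $\bar B(z,20r_n)\subset B(u,r)$.*

PROOF. Split $\mathbb G_n$ into boundedly many classes in which the discs $\bar B(z,20r_n)$ are disjoint. In one class, condition on everything outside the $(z,10r_n,20r_n)$-pieces. List the $z$ at which all colors have a piece, in the order in which the probe reaches them.

At each listed $z$, independently and with probability at least $c$, the first pieces of the probe and of all colors have a common point. After the first success, no later $z$ belongs to $\mathcal V_n$. In the conditional case, the $\sigma$-field just used contains $\mathcal F(u,r,R)$. □

LEMMA 2.3. *Condition on color $j$ and on the outer portions of the other colors with respect to $(z,r_n,2r_n)$. Suppose each color $i\ne j$ has at least $l$ pieces, and let $y\in A_j\cap\bar B(z,r_n/2)$. An independent Brownian motion started at $y$ leaves $B(y,r_{n+3})$ without meeting $S$ with probability at most $Ce^{-c\sqrt l}$. For $z=0$ and $n=0$ this holds with strands in place of pieces.*

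PROOF. Let $m=\lfloor\sqrt l\rfloor$. By (2.1), except with probability $pe^{-cl/m}$, every color $i\ne j$ has a piece that reaches $B(y,2^{-m}r_{n+3})$. Follow these pieces and the Brownian motion outward from that disc. Their portions between the first hits of consecutive dyadic circles about $y$ are, given the endpoints, independent strands. The set $A_j$ meets all circles about $y$ in this range. By Lemma 2.1, each of the $m$ stages produces a common point on $A_j$ with probability at least $c$. □

2.2. *Regular windows.* Fix $u\in B(0,1/10)$ and $n\ge1$. The $n$th *window* at $u$ is
$$\mathcal A=\{x:5r_{n+1}\le|x-u|\le r_n/2\}.$$
Let $\sigma$ be the time at which the probe enters $\bar B(u,4r_{n+1})$. The window is $(\delta,M)$-*regular* if some set $I$ of colors has the following properties.

- (R1) No point of $\mathcal A$ is within distance $\delta r_n$ of $W[0,\sigma]$ and of every $A_i$, $i\in I$.
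- (R2) Each color in $I$ has at most $M$ disjoint subpaths of diameter $\delta r_n/5$ in $\mathcal A$.
- (R3) If $\#I=1$, a Brownian motion started in $\bar B(u,r_n/8)$ hits $S\cap\mathcal A$ before leaving $B(u,r_n/2)$ with probability at least $c_0$.

Here $c_0$ is a small absolute constant. Property (R1) forces $I\ne\varnothing$. The window is *good* if it is regular with $\#I=1$. It is *exceptional* if it is not regular, although $\sigma<\tau$ and all colors meet $\bar B(u,4r_{n+1})$.

LEMMA 2.4. *For every $\varepsilon>0$ there are $\delta<1/100$ and $M$ such that, given $\mathcal F(u,r_n,2r_n)$, the window is exceptional with probability at most $\varepsilon$.*

PROOF. Call an event *likely* if its conditional probability is at least $1-\varepsilon/10$. For large $M_1$ it is likely that $\sigma$ falls in one of the first $M_1$ pieces of the probe.

We choose thresholds $M_1<\dots<M_{p+2}$ inductively. One of the intervals $(M_l,M_{l+1}]$ contains the number of pieces of no color. For the first such $l$, let $I$ consist of the colors with at most $M_l$ pieces, and put
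$$F=W[0,\sigma]\cap\mathcal A\cap\bigcap_{i\in I}A_i.$$
Almost surely $F$ is empty or infinite. Indeed, Brownian motion first hits an independent compact set at a regular point, and never returns to that point. If $F$ is empty, then (R1) holds for small $\delta$ by compactness.

Fix a large $m$. There are then $\delta_l$ and $s$, depending on $m$ and $M_l$, such that the following is likely: either (R1) holds with $\delta_l$, or $F$ contains $m$ points at mutual distance at least $r_{n+s}$. This is uniform in the conditioning, because boundedly many pieces are involved and their endpoints matter only through bounded densities.

Choose $M_{l+1}$ so large that it is likely that all colors outside $I$ come within $r_{n+s}$ of every point of $\mathcal A$. If $\sigma<\tau$, the $m$ points of $F$ then give $m$ elements of $\mathcal V_{n+s}$. By Lemma 2.2 it is likely that this does not happen. This proves (R1) with $\delta=\min_l\delta_l$. Property (R2) is then likely for large $M$.

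Finally let $I=\{j\}$. With probability bounded below, a Brownian motion from $u$ hits $A_j\cap\{r_n/4\le|x-u|\le r_n/3\}$ before leaving $B(u,2r_n/5)$. If $M_1$ is large, Lemma 2.3 and Markov's inequality make it likely that at least half of this probability leads to a hit of $S$ within distance $r_{n+3}$. Harnack's inequality gives (R3). □

2.3. *Two sparse colors are rare.* Fix $\delta$ and $M$. The next lemma uses the branching structure of crossing numbers, familiar from cover time problems [1].

LEMMA 2.5. *Let $|y|\le1/2$ and $t\ge1$. With probability at least $c(M)/t$, a strand in $B(0,4/5)$ started on $\partial B(0,1/4)$ makes more than $M$ passages from $\partial B(y,2b^l)$ to $\partial B(y,2b^{l+1})$ for every $l=1,\dots,t$.*

PROOF. The strand reaches $\partial B(y,2b)$ with probability bounded below. From then until it leaves $B(y,4b)$, its law is comparable to that of Brownian motion. For Brownian motion, the numbers of passages form a Galton–Watson process with geometric offspring of mean one. With positive probability it starts from $8M$ individuals.

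For $t\ge4M$, it then survives $2t$ generations with probability at least $4M/(2t+1)$. The probability that it does so after falling to $M$ or below in the first $t$ generations is at most $M/(t+1)$. Subtracting proves the claim, and smaller $t$ follow by monotonicity. □

Let $R_n=r_n/5$. For $z\in\mathbb G_n\cap B(0,1/8)$, consider the $(z,(1-\delta)R_n,R_n)$-pieces and the corresponding $\sigma$-field $\mathcal G_z$. Let $O_i$ be the union of the outer portions of color $i$, and let $O_0$ be the first outer portion of the probe. Call $z$ *shared* if there is a set $I$ of at least two colors such that:

- (S1) Every color has a piece, and those in $I$ have at most $M$.
- (S2) $O_0\cap O_1\cap\dots\cap O_p=\varnothing$.
- (S3) No $x$ with $R_n/2\le|x-z|\le R_n$ is within $5\delta R_n$ of every $O_i$, $i\in I\cup\{0\}$.

This event belongs to $\mathcal G_z$.

LEMMA 2.6. *For $a\ge1$ and $t\ge2$, the expected number of shared points with depth in $[a,a+t)$ is at most $C(\delta,M)\,t/\log t$. If $z$ has depth less than $a$, the same bound holds for the descendants of $z$, given $\mathcal G_z$.*

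PROOF. Let $z$ be shared, of depth $n$. Condition on $\mathcal G_z$, fix distinct $i,j\in I$, and rescale $B(z,R_n)$ to the unit disc.

*Routing the paths.* For $l\in I\cup\{0\}$ let $\Gamma_l$ consist of a circle about the origin with radius in $(0.85,0.9)$, radial segments from it to the unit circle at a finite $\delta$-dense set of angles, and the continuation of one segment to the origin. Use different radii and disjoint sets of angles for different $l$.

For small $\gamma$, the $\gamma$-neighborhoods of three different $\Gamma_l$ have no common point with $|x|\ge1/2$. Those of two different $\Gamma_l$ have none with $1/2\le|x|\le4/5$.

Put $s_i=4/5$, and $s_l=1/2$ for $l\ne i$. Regard the probe as color $0$. Call a piece of color $l$ *guided* if:

- it enters $\bar B(0,1/4)$;
- its points with $|x|\ge1-3\delta$ lie within $5\delta$ of its starting point before this entrance, and within $5\delta$ of its endpoint afterwards;
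- its points with $s_l<|x|\le1-3\delta$ lie within $\gamma$ of $\Gamma_l$.

With probability at least $c(\delta,M)$, the first piece of the probe and all pieces with color in $I$ are guided, and every other color enters $\bar B(0,1/4)$.

On this event, follow the probe until it first leaves $B(0,1/2)$ after entering $\bar B(0,1/4)$. It meets no point of $S$ with $|x|>1/2$. For $|x|>1$ this follows from (S2), and for $1-3\delta\le|x|\le1$ from (S3). For $4/5<|x|\le1-3\delta$ use $\Gamma_0,\Gamma_i,\Gamma_j$, and for $1/2<|x|\le4/5$ use $\Gamma_0,\Gamma_j$.

*Making color $i$ dense.* Guidance does not constrain the $(0,\frac14,\frac12)$-pieces. By Lemma 2.1, with probability at least $c$, this part of the probe meets $\bar B(0,\frac12)\cap\bigcap_{l\ne i}A_l$. The first such point $y$ belongs to $W[0,\tau]$ and is independent of the pieces of color $i$. Guidance does not constrain the $(0,\frac14,\frac45)$-pieces of color $i$ either, so Lemma 2.5 applies at $y$.

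Undo the scaling and let $m\ge n$. With conditional probability at least $c/(m-n+1)$, we obtain a point $y\in W[0,\tau]\cap\bigcap_{l\ne i}A_l$ such that
$$\text{color $i$ passes more than $M$ times from }\partial B(y,2R_l)\text{ to }\partial B(y,2R_{l+1}),\quad n<l\le m+1.\tag{2.2}$$
In particular $z_{m+1}(y)\in\mathcal V_{m+1}$.

*Counting.* Suppose shared points $z,z'$ of depths $n<n'\le m$ give the same pair $(i,z_{m+1}(y))$. Then $|y-z'|\le0.6R_{n'}$, so (2.2) with $l=n'$ contradicts (S1) at $z'$. Hence each pair arises from boundedly many shared points.

If $e_n$ is the expected number of shared points of depth $n$, Lemma 2.2 now gives
$$\sum_{n=a}^m\frac{e_n}{m-n+1}\le C.$$
Summing over $a\le m<a+2t$ proves the first claim. The second follows in the same way from the conditional form of Lemma 2.2. □

PROPOSITION 2.7. *For every $\varepsilon>0$ there are $\delta,M,c,C$ with the following property. For all $a\ge0$ and $l\ge1$, with probability at least $1-Ce^{-cl}$, every $u\in\mathcal V_{a+l+2}\cap B(0,1/10)$ has at least $(1-\varepsilon)l$ good windows among $a+1,\dots,a+l$.*

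PROOF. Fix $u\in\mathbb G_{a+l+2}$. Let $E_u$ be the event that all colors have a $(u,r_{a+1},2r_{a+1})$-piece and that $W[0,\tau]$ meets $\bar B(u,2r_{a+1})$. This event is determined by the outer portions. It follows from $u\in\mathcal V_{a+l+2}$, and it implies $z_{a+1}(u)\in\mathcal V_{a+1}$. Thus $\sum_u\mathbb P(E_u)\le Cb^{-2l}$.

Whether window $n$ is exceptional is determined by $\mathcal F(u,r_{n+1},2r_{n+1})$. Apply Lemma 2.4 with a small $\varepsilon'$. The probability that some $u$ as in the statement has $\varepsilon l/2$ exceptional windows is at most $Cb^{-2l}2^l(\varepsilon')^{\varepsilon l/2}\le Ce^{-l}$.

For such $u$, a window $n$ that is neither exceptional nor good is regular with $\#I\ge2$. Then $z_n(u)$ is shared, by (R1) and (R2).

Cut the range of depths into blocks of length $t$. If $l\ge t$ and $u$ has $\varepsilon l/2$ shared ancestors in this range, then at least $m=\lceil\varepsilon l/(4t)\rceil$ blocks contain $\varepsilon t/8$ of them each. For $m$ given blocks, successive conditioning and Lemma 2.6 bound the expected number of nested chains of shared points, one from each block, by $(Ct/\log t)^m$. So this event has probability at most
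$$2^{\lceil l/t\rceil}\Big(\frac{8C}{\varepsilon\log t}\Big)^m.$$
For a large fixed $t$ this decays exponentially in $l$. □

Call $z\in\mathbb G_n$ *$l$-absorbing* if every Brownian motion started in $\bar B(z,10r_n)$ leaves $B(z,r_{n-l})$ before hitting $S$ with probability at most $(1-c_0)^{l/3}$.

COROLLARY 2.8. *Let $6\le l\le n$. With probability at least $1-Ce^{-cl}$, every $z\in\mathcal V_n\cap B(0,1/10)$ is $l$-absorbing, and the probe stays in $B(z,r_{n-l})$ from its entrance into $\bar B(z,10r_n)$ until time $\tau$.*

PROOF. The first claim follows from (R3) and Proposition 2.7 with $\varepsilon=1/2$. For the second, apply the Markov property at each entrance time and use $\mathbb E\#\mathcal V_n\le C$. □

## 3. Concentration of harmonic measure.

Let $T$ be large and $k=\lceil\log^3T\rceil$. A quantity is *negligible* if it decays faster than every power of $T$, uniformly over systems.

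PROPOSITION 3.1. (i) *For $1\le n\le T$,*
$$\mathbb P\{X\in B(0,\tfrac1{50}),\ \omega(B(X,r_n))\le r_n\exp(-2T^{3/4})\}\le CT^{-1/5}.$$
(ii) *Uniformly over systems in which two colors have at most $k$ strands each,*
$$\mathbb P\{X\in B(0,\tfrac1{50}),\ \omega(B(X,r_T))\le r_T\exp(T^{0.95})\}\longrightarrow0.$$

Let $\mathcal E$ be the event that $\#\mathcal V_n\le k$ for $1\le n\le T+2k$, and that the conclusion of Corollary 2.8 holds with $l=k$ for $k\le n\le T+2k$. Its complement has negligible probability. Put $\mathcal E^*=\mathcal E\cap\{X\in B(0,1/50)\}$.

Let $t_n$ be the first time the probe is within $r_n$ of $S\cap\bar B(0,1/20)$. On $\mathcal E^*$,
$$W[t_n,\tau]\subset B(X,2r_{n-k})\qquad\text{for }2k\le n\le T+2k.\tag{3.1}$$

3.1. *A subharmonic function.* Let $F\subset\bar B(0,2)$ be compact and nonpolar, and let $G$ be the Green function of its complement with pole at infinity. Let $\Omega_F$ be the component of $B(0,4)\setminus F$ containing $\partial B(0,3)$, and let $\rho$ be the density of its hyperbolic metric of curvature $-1$. Put
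$$Y_F=\log(G\rho).$$
We have $\Delta\log\rho=\rho^2$. Harnack's inequality on the universal cover gives $|\nabla\log G|\le\rho$. Therefore
$$\Delta Y_F=\rho^2-|\nabla\log G|^2\ge0.\tag{3.2}$$

Let $d(x)=\operatorname{dist}(x,F)$. On $\Omega_F\cap B(0,1)$,
$$c\le\rho\le2/d,\qquad|\nabla Y_F|\le C/d.\tag{3.3}$$
The bounds on $\rho$ follow from monotonicity of the hyperbolic metric. The bound on $\nabla\log\rho$ is Bieberbach's inequality for a branch of the inverse covering map on $B(x,d(x))$.

If the probe avoids $F$ before time $t$, define
$$\Lambda(F,t)=\int_0^t\Delta Y_F(W_s)\,\mathbf 1\{\operatorname{dist}(W_s,F\cap\bar B(0,\tfrac1{20}))\le r_{2k}\}\,ds.$$

LEMMA 3.2. *On $\mathcal E^*$, outside an event of probability $CT^{-1/5}$,*
$$\log\frac{\omega(B(X,r_n))}{r_n}>\tfrac12\Lambda(S,t_{n+2k})-2T^{3/4}\qquad\text{for all }1\le n\le T.$$

PROOF. Take $F=S$. Let $P(x)$ be the probability, given $S$, that the probe hits $\bar B(x,d(x)/4)$ before $S$. Then $G(x)/P(x)$ is an average, over the boundary of this disc, of the Green function with pole $x$. In particular $P(x)\le CG(x)$.

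*The initial value.* The points with $d(x)=r_{2k}$ and $G(x)\le r_{2k}^3$ can be covered by $Cr_{2k}^{-2}$ such discs. Hence $Y_S(W_{t_{2k}})\ge-Ck$ on $\mathcal E^*$, except with negligible probability.

*The martingale part.* Suppose $z\in\mathbb G_m$ is $k$-absorbing. From any starting point, the expected time spent in $\bar B(z,10r_m)$ before hitting $S$ is at most $Ckr_m^2$. Indeed, this bound holds up to the exit from $B(z,r_{m-k})$, and the number of returns is dominated by a geometric variable.

On $\mathcal E^*$, each $s\in[t_{2k},t_{T+2k}]$ satisfies $2r_{m+1}<d(W_s)\le2r_m$ for some $k\le m\le T+2k$. Then $z_m(W_s)$ is an absorbing element of $\mathcal V_m$. Lemma 2.2 gives
$$\mathbb E\Big[\int_{t_{2k}}^{t_{T+2k}}\frac{ds}{d(W_s)^2};\mathcal E^*\Big]\le CkT.$$
Except with probability $CT^{-1/5}$, the integral is at most $T^{5/4}$. By (3.3) and Doob's inequality, up to another such exception, the martingale part of $Y_S(W)$ on this interval stays below $T^{3/4}$ in absolute value. For $m=n+2k$, Itô's formula and (3.3) now give
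$$\log\big(G(W_{t_m})/r_m\big)\ge\tfrac12\Lambda(S,t_m)-T^{3/4}-Ck.$$

*From $G$ to $\omega$.* Let $x=W_{t_m}$ and $z=z_m(x)$. By the occupation bound above and the mean value property, the Green function with pole $x$ is at most $Ck$ on $\partial B(x,r_m/4)$. So $P(x)\ge cG(x)/k$. Since $z$ is absorbing, $\omega(B(z,r_{m-k}))\ge P(x)/2$. This disc contains $X$ and lies in $B(X,r_n)$. □

This proves Proposition 3.1(i). For (ii) we need places where (3.2) is strict.

LEMMA 3.3. *Let $x\in\Omega_F\cap B(0,1)$ and $|x-a|=s\le1/100$. Suppose $F$ misses $B(x,0.9s)$ and $\{0.45s<|\cdot-a|<0.55s\}$. Suppose also that $F$ contains two points of $B(a,0.4s)$ at distance at least $s/20$, and a point with $s\le|\cdot-a|\le4s$. Then $\Delta Y_F\ge cs^{-2}$ on $B(x,s/2)$.*

PROOF. Let $w\in B(x,s/2)$. Comparison with the plane punctured at the three given points shows that $\rho(w)\ge c/s$.

There is a loop at $w$, of bounded hyperbolic length, freely homotopic to $\partial B(a,s/2)$. This circle separates two of the punctures from the third and from infinity. After scaling, the punctures range over a compact set of configurations. So every loop in this class has hyperbolic length at least $c$ in the punctured plane, and hence in $\Omega_F$.

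Lift to the unit disc, with $0$ above $w$. The corresponding deck transformation moves $0$ a bounded distance and has translation length at least $c$.

Suppose $|\nabla\log G(w)|/\rho(w)\to1$ along a sequence of examples. By the Herglotz representation, a subsequence of the normalized lifts of $G$ converges to a Poisson kernel. This kernel is invariant under a limit of the deck transformations, which is a hyperbolic Möbius map. But a map preserving a Poisson kernel fixes its pole with derivative one, so it is not hyperbolic. Thus the ratio is at most $1-c$, and (3.2) gives the claim. □

3.2. *Proof of Proposition 3.1(ii).* Put $K=T^{0.96}$. By Lemma 3.2 it suffices to show that
$$\beta:=\mathbb P\big(\mathcal E^*\cap\{\Lambda(S,t_{T+2k})\le K\}\big)\longrightarrow0.$$

Call a pair $(t,j)$ *fresh* if $y=W_t$ lies in $A_j\cap B(0,1/25)$ and, for some $n\ge1$,
$$W[0,t)\cap A_j\cap\bar B(y,r_n/4)=\varnothing.$$
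The least such $n$ is its *depth* $\nu$. Put $U=\bar B(y,r_\nu/4)$, and let $t^-$ be the time at which the probe first enters $U$. Let $N^*$ be the smallest number of $(y,r_\nu/8,r_\nu/4)$-pieces among the colors $i\ne j$.

The pair is *active* if $t\le\tau$ and $N^*\ge1$. For fixed $j$, fresh points of depth at most $n$ are $r_n/4$-separated. Hence there are at most $C\#\mathcal V_n$ active pairs of depth $n$.

An active pair is *poor* if $\Lambda(F,t^-)\le K$ for some compact nonpolar $F$ that agrees with $S$ outside $U$.

The fresh pairs of color $j$ are determined by $W$ and color $j$. For each of them we may further condition on the outer portions of the other colors with respect to $(y,r_\nu/8,r_\nu/4)$. Call all this information the *exterior* of the pair. It determines $N^*$, and whether the pair is active or poor. Given the exterior, the pieces of the other colors are independent strands.

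*Step 1: there are many poor pairs.* Let $J_n$ count the poor pairs with $\nu\le n$ for which all colors meet $\bar B(y,r_n/8)$.

For $z\in\mathbb G_{n+1}\cap B(0,1/40)$, let $\sigma_z$ be the entrance time into $\bar B(z,10r_{n+1})$. Let $H(z,j)$ be the event that:

- $S$ is nonpolar and all colors meet $\bar B(z,r_{n+1})$;
- $\sigma_z<\tau$ and $\Lambda(S,\sigma_z)\le K$;
- $W[0,\sigma_z]$ misses $A_j\cap B(z,r_n/3)$.

On the event defining $\beta$, every good window $n\le T$ at $z_{T+2}(X)$ yields $H(z_{n+1}(X),j)$ for some $j$. This follows from (R1) and (3.1).

Given $H(z,j)$, the Markov property shows that, with probability at least $c$, the probe hits $A_j$ before leaving $B(z,20r_{n+1})$. That hit is counted by $J_n$, and each pair arises from boundedly many $z$. Proposition 2.7 therefore gives
$$T\beta\le C\sum_{n\le T}\mathbb EJ_n+o(1).$$

Given the exterior of a pair, all colors meet $\bar B(y,r_n/8)$ with probability at most $CN^*/(n-\nu+1)$, by (2.1). Summing over $n$, we obtain
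$$T\beta\le C\log T\;\mathbb E\sum_{\text{poor},\ \nu\le T}(N^*\wedge T)+o(1).\tag{3.4}$$

*Step 2: two properties of active pairs.* Except with negligible probability, every active pair with $\nu\le T$ satisfies:

(a) $N^*\le k^2$.

(b) There are $m\in[\nu+k^2,\nu+2k^2]$ and $t'<t$ such that $x=W_{t'}$ lies in $B(y,r_\nu/20)$, has distance $s=r_m$ from $A_j$, and $W[t',t'+s^2]\subset B(x,s/2)$.

To prove (a) for $\nu\ge2$, put $z=z_{\nu-1}(y)$. By minimality of $\nu$, the probe first hits $A_j\cap\bar B(z,r_{\nu-1}/2)$ before time $t$, at distance more than $r_\nu/4$ from $y$. It then travels to $y$ without meeting $S$ on the way. Apply Lemma 2.3 at this first hit, and sum over $z$ using Lemma 2.2. Except with negligible probability, $N_i(z)\le k$ for some $i\ne j$.

For $\nu=1$, some color $i\ne j$ has at most $k$ strands, by assumption. In either case these pieces or strands have at most $k^2$ disjoint subpaths of diameter $r_\nu/8$ near $y$, except with conditional probability $Ce^{-ck}$. This proves (a).

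To prove (b), put $z=z_\nu(y)$ and consider the $(z,r_\nu/50,r_\nu/25)$-pieces of the probe. The time $t$ is the first time that one of them meets $A_j$. Each does so with probability at least $c$, so the expected number of pieces involved is bounded.

A piece starting within $r_{\nu+k}$ of $A_j$ reaches $B(z,r_{\nu+1})$ before $A_j$ with probability at most $Ce^{-ck}$, by Beurling's estimate. A piece starting farther away passes through every distance $r_m$ in (b) before it hits $A_j$. At each such passage it has probability at least $c$ of staying as required. Summing over $z$ with Lemma 2.2 proves (b).

Let $\mathcal P$ be the set of poor pairs with $\nu\le T$ that satisfy (a) and (b). Membership is determined by the exterior. By Lemma 2.2, events of negligible probability contribute $o(1)$ to our expected counts. So (3.4) becomes
$$T\beta\le Ck^2\log T\;\mathbb E\#\mathcal P+o(1).\tag{3.5}$$

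*Step 3: creating islands.* For a pair in $\mathcal P$, choose $x$ and $s$ as in (b), as functions of $W$ and $A_j$. Choose $a\in A_j$ with $|a-x|=s$. Choose also $a_1,\dots,a_5\in A_j$ at distances $0.1s$, $0.2s$, $0.3s$, $2s$ and $3s$ from $a$.

The pair *has an island* if $S$ misses $\{0.4s\le|\cdot-a|\le0.6s\}$ and meets each $\bar B(a_l,s/200)$. Given the exterior, this has probability at least $k^{-C}$, as we now show.

Let color $i$ attain $N^*$. By (2.1) and (a), it has exactly one $(a,5s,10s)$-piece with probability at least $ck^{-4}$. Each color other than $i,j$ has such a piece with probability at least $ck^{-2}$.

With probability bounded below, all these pieces visit the five discs $B(a_l,s/400)$, and the piece of color $i$ meets the annulus only inside $B(x,s)$. This is possible because the segment from $x$ to $a$ crosses the annulus inside $B(x,s)$. Since $A_j$ misses $B(x,s)$, the annulus then misses $S$. Lemma 2.1 supplies the five points of $S$.

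*Step 4: few poor pairs have islands.* Work on $\mathcal E$. Among the pairs in $\mathcal P$ with an island, take one of maximal depth $\nu_*$. Let $U_*$ and $t_*^-$ be its disc and entrance time, and let $F$ be a set showing that it is poor. Both $U_*$ and $W[t_*^-,\tau]$ lie within $2r_{\nu_*-k}$ of $X\in S$.

Consider an island of size $s=r_m$ with $m\le\nu_*-3k$. During its interval $[t',t'+s^2]$, the probe has distance between $s/2$ and $2s$ from $S$. So this interval precedes $t_*^-$, and intervals with different $m$ are disjoint.

The sets $F$ and $S$ agree outside $B(X,s/100)$. Thus $F$ misses the two smaller regions in Lemma 3.3 and retains at least four of the five points. By that lemma, the interval contributes at least $c$ to $\Lambda(F,t_*^-)\le K$. Hence at most $CK$ such values of $m$ occur.

Each value of $m$ comes from at most $Ck^3$ pairs. There are also at most $Ck^3$ pairs with an island and $m>\nu_*-3k$. So at most $Ck^3K$ pairs in $\mathcal P$ have an island.

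Step 3 now gives $\mathbb E\#\mathcal P\le k^CK$, and (3.5) gives $\beta\le k^CT^{-0.04}\to0$. □

## 4. Proofs of the main results.

4.1. *Reversing paths.* Let $|z|\le1/20$ and $r\le10^{-3}$, and let $N_i$ count the $(z,r,2r)$-pieces of color $i$. Let $g_j$ be the probability, given color $j$, that the probe reaches $\bar B(z,10r)$ before $A_j\cap\bar B(0,2/5)$. For $z\in\mathbb G_n$ and $r=r_n$ we write $g_j(z)$.

LEMMA 4.1. *With an absolute constant $C$, the following hold.*

(i) *For $\frac12\le q\le2$ we have $\mathbb E[N_jg_j^q]\le Cr^{\xi(q)}$.*

(ii) *Suppose $p=2$ and each color has one strand. Let $H$ be the event that the probe reaches $\bar B(z,10r)$ before time $\tau$ and before leaving $B(0,20)$. Then $\mathbb E[N_1N_2\mathbf 1_H]\le C\,\mathbb E[Z^{(2)}_{1/(80r)}]$.*

PROOF. From a piece of a strand, follow the strand forward and backward in time. In each direction take the portion from the first hit of $\partial B(z,20r)$ to the first hit of $\partial B(z,1/4)$. Call these portions the *arms* of the piece.

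The expected sum, over pieces, of a nonnegative function of the arms is at most $C$ times its expectation for two independent Brownian motions started uniformly on $\partial B(z,20r)$. To see this, weight each piece by its duration, whose conditional mean is comparable to $r^2$, and split the strand at a time spent in $B(z,2r)$. Given the position at that time, the future and the reversed past are independent Doob transforms of Brownian motion. Up to the exit from $B(z,1/4)$ they have bounded densities, and Harnack's inequality proves the claim.

For a closed set $F$, let $Z(F)$ be the probability that a Brownian motion started uniformly on $\partial B(z,20r)$ reaches $\partial B(z,1/4)$ without meeting $F$. A $(z,0.3,\frac13)$-piece of the probe reaches $\bar B(z,10r)$ before $F$ with probability at most $CZ(F)$. This follows by reversing its crossing of the annulus with radii $10r$ and $1/4$, and discarding the part before the first hit of $\partial B(z,20r)$.

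The expected number of such pieces of the probe that matter is bounded. In (i), if $N_j\ge1$, each hits $A_j\cap\bar B(0,2/5)$ with probability at least $c$. In (ii), each is followed by an exit from $B(0,20)$ with probability at least $c$.

This proves (ii), and with (1.1) it proves (i) for one strand. If color $j$ has $m$ strands, sum over the strand containing the marked piece. Each other strand independently surrounds $B(z,0.3)$ inside $B(0,2/5)$ with probability at least $c$, which makes $g_j=0$. The resulting factor $m(1-c)^{m-1}$ is bounded. □

4.2. *A renewal argument.* Take $b=10^{-3}$. Let $\mathbb H_n=\mathbb G_n\cap[-b/2,b/2)^2$ for $n\ge1$. Put $\mathbb H_0=\{0\}$, with $N_i(0)$ the number of strands of color $i$. For $z\in\mathbb H_n$ define
$$h(z)=\mathbb P\{W\text{ enters }\bar B(z,10r_n)\text{ before }\tau\mid\text{strands}\}\;\mathbf 1\{N_i(z)\ge1\text{ for all }i\}.$$
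By Lemma 2.2, $\mathbb E\sum_{z\in\mathbb H_n}h(z)\le C$.

The outer portions with respect to $(z,r_n,2r_n)$ determine $h(z)$. Given them, on $\{h(z)>0\}$, the rescaled pieces form a new system, the *local system* at $z$. We denote its quantities by a superscript $z$. The Markov property and Harnack's inequality give
$$h(z')\le Ch(z)\,h^z(z')\qquad\text{for every descendant $z'$ of }z.\tag{4.1}$$

PROPOSITION 4.2. *There is $\lambda_p<1$ such that, for $\lambda_p\le\lambda<1$, the sequence*
$$\Sigma(t)=\sup_{\text{systems}}\ r_t^{-\kappa(\lambda)}\,\mathbb E\sum_{z\in\mathbb H_t}h(z)^\lambda$$
*is bounded.*

We split the approach of the probe into two alternating stages. The first lasts until it has touched every color. Let $\theta_j$ be its hitting time of $A_j\cap\bar B(0,2/5)$, and $\theta=\max_j\theta_j$.

For $z\in\mathbb H_{n+2}$ with ancestors $z_0,z_1,\dots$, let $\sigma_m$ be the entrance time into $\bar B(z_m,10r_m)$. Define $f(z)$ like $h(z)$, with the additional requirement $\sigma_n\le\theta<\sigma_{n+1}$.

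LEMMA 4.3. *Uniformly over systems and $\frac12\le\lambda\le1$,*
$$\sum_{n\ge0}r_{n+2}^{-\kappa(\lambda)}\,\mathbb E\sum_{z\in\mathbb H_{n+2}}f(z)^\lambda\le C.$$
*The contribution of those $z$ at which fewer than two colors satisfy $N_i(z)\le L$ tends to zero, uniformly, as $L\to\infty$.*

PROOF. For $n=0$, let $j$ have the fewest strands and let $l$ be the smallest number of strands among the other colors. Lemma 2.3, applied at $\theta_j$, gives $\mathbb Ef(z)\le Ce^{-c\sqrt l}$. By (2.1), a color with at most $l$ strands has $N_i(z)>L$ with probability at most $Cl/L$. Both claims follow for this term.

Let $n\ge1$. Split $f(z)$ according to the color $j$ with $\theta=\theta_j$, and the largest $m\le n$ with $|W_\theta-z_m|\le r_m/2$. Split also according to $l=\min_{i\ne j}N_i(z_m)$. Condition on color $j$ and on the outer portions of the other colors at $z_m$. The probe must do three things in succession.

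- It must reach time $\sigma_n$ before $\theta_j$. This has probability $g_j(z_n)$.
- It must then reach distance $r_{m+1}/2$ from $z_{m+1}$ before $\theta_j$. By Beurling's estimate this has probability at most $Ce^{-c(n-m)}$.
- After $\theta_j$ it must travel distance $r_{m+3}$ without meeting $S$. By Lemma 2.3 this has probability at most $Ce^{-c\sqrt l}$.

Use subadditivity of $x^\lambda$, conditional Jensen's inequality, Lemma 4.1(i) and independence of the colors. Since $\#\mathbb H_n=r_n^{-2}$, the contribution of $(j,m,n,l)$ is at most
$$Ce^{-c(n-m)-c\sqrt l}\,q_m(l),\qquad q_m(l)=\sum_i\max_{v\in\mathbb H_m}\mathbb P\{N_i(v)=l\}.\tag{4.2}$$

Suppose color $i$ has $N$ strands and $m\ge1$. If $N_i(v)=l$, one strand has between $1$ and $l$ pieces, and at most $l$ others have any. By (2.1) and a Chernoff bound, this has probability at most
$$CNl\,m^{-2}\min\{1,e^{\,l-c(N-1)/m}\}.$$
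Hence $\sum_mq_m(l)\le Cl^2$, and summing (4.2) proves the first claim.

For the second claim, fix $n-m$ and $l$, and bound the corresponding part of $f(z)$ by $g_j(z_n)$. Either $N_j(z)>L$, or a color $i\ne j$ with $N_i(z_m)=l$ has $N_i(z)>L$. By (2.1), these have conditional probabilities at most $CN_j(z_n)/L$ and $Cl/L$. By Lemma 4.1(i), the restricted contribution is at most $Clq_m(l)/L$. Sum over $m$, and use (4.2) for large $n-m$ or $l$. □

The second stage uses Section 3. Put
$$\eta=1-\lambda,\qquad D=\lceil1/\eta\rceil,\qquad T=D\lceil D^{1/9}\rceil,\qquad k=\lceil\log^3T\rceil.$$
Thus $D\asymp T^{0.9}$. Follow each line of descent and inspect it at depths $D,2D,\dots,T$. Stop at the first inspected depth $d$ at which $h\le r_de^{-D}$, or else at $d=T$. Let $\mathcal S$ be the set of stopping points. Whether $z\in\mathcal S$ is determined by the outer portions at $z$.

LEMMA 4.4. *For small $\eta$, the quantity $\Phi=\mathbb E\sum_{z\in\mathcal S}h(z)^\lambda r_{d(z)}^{-\kappa(\lambda)}$ is at most $C$, where $d(z)$ is the depth of $z$. It tends to zero as $\eta\downarrow0$, uniformly over systems in which two colors have at most $k$ strands.*

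PROOF. By concavity, $r_d^{-\kappa(\lambda)}\le r_d^\eta$. Let $\mathcal C_d$ be the set of points of an inspected depth $d$ whose line has not stopped earlier. For $d>D$, their ancestors at depth $d-D$ have $h>r_{d-D}e^{-D}$. It follows that $r_d\,\mathbb E\#\mathcal C_d\le e^{CD}$, which also holds for $d=D$. For any events $E_z$, Hölder's inequality gives
$$\mathbb E\sum_{z\in\mathcal C_d}h(z)^\lambda r_d^\eta\,\mathbf 1_{E_z}\le C\Big(\mathbb E\sum_{z\in\mathbb H_d}h(z)\mathbf 1_{E_z}\Big)^\lambda.\tag{4.3}$$

Next, for real $x$ and up to a negligible error,
$$\mathbb E\sum_{z\in\mathbb H_d}h(z)\mathbf 1\{h(z)\le r_de^x\}\le k\,\mathbb P\{X\in B(0,\tfrac1{50}),\ \omega(B(X,r_d))\le r_de^{x+k^2}\}.\tag{4.4}$$
Indeed, at most $e^{Ck}r_d^{-1}e^{-x-k^2}$ points $z$ have $\omega(B(z,2r_{d-k}))>r_de^{x+k^2}$, so their contribution is negligible. The other points contribute at most the expected number of them in $\mathcal V_d$. On $\mathcal E$ there are at most $k$ such points, and each satisfies $X\in B(z,r_{d-k})$. This proves (4.4).

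Take $x=-D$ and apply Proposition 3.1(i). The stopping points with $h\le r_de^{-D}$ contribute at most $CT^{0.1}(kT^{-1/5})^\lambda=o(1)$. The remaining ones have depth $T$ and contribute at most $C$, by (4.3).

Now suppose two colors have at most $k$ strands. The points of depth $T$ with $h\le r_Te^{D\log D}$ contribute $o(1)$, by (4.3), (4.4) and Proposition 3.1(ii). The other points of depth $T$ satisfy $h^\lambda r_T^\eta\le h/D$, so they contribute at most $C/D$. □

PROOF OF PROPOSITION 4.2. Let $z'\in\mathbb H_t$, $t\ge2$, have ancestors $z_m$. Splitting according to $\theta$ and arguing as in (4.1), we get
$$h(z')\le\sum_jg_j(z_{t-1})\mathbf 1\{N_j(z_{t-1})\ge1\}+C\sum_{n=0}^{t-2}f(z_{n+2})\,h^{z_{n+2}}(z').$$
Raise each term to the power $\lambda$, sum over $z'$, and normalize. By Lemma 4.1(i), the first sum contributes at most $C$. By Lemma 4.3, the terms with $n+2>t-T$ contribute at most $C\max_{s\le T}\Sigma(s)$.

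For the other terms, apply (4.1) in the local system at $z_{n+2}$, at the stopping point on the line leading to $z'$. Then condition successively and use Lemma 4.4, together with Lemma 4.3 for $L=k$. This gives
$$\Sigma(t)\le C+C\max_{s\le T}\Sigma(s)+\varepsilon(\eta)\max_{s<t}\Sigma(s),$$
where $\varepsilon(\eta)\to0$ as $\eta\downarrow0$. Each $\Sigma(s)$ is finite because $h\le1$. So $\Sigma$ is bounded as soon as $\varepsilon(\eta)\le1/2$. □

4.3. *Proof of Theorem 1.1.* Since $Z_R^{(p)}\ge Z_R^{(1)}$, we have $\bar\xi_p\le\xi$. The case $\lambda=1$ is Theorem 2 of [6], so let $\lambda_p\le\lambda<1$.

Give each color one Brownian motion, started uniformly on the unit circle and stopped on $\partial B(0,2)$. This is a mixture of systems. Fix $z\in\mathbb H_n$, put $r=r_n$, and let $\mu_i$ be the time spent by color $i$ in $B(z,r)$.

Split each path at a time spent in $B(z,r)$. The future is a Brownian motion. The reversed past is a Brownian motion stopped at its last visit to the closed unit disc before leaving $B(0,2)$. Continue both until they reach $\partial B(z,11)$. From their first hits of $\partial B(z,2r)$ onward they form a packet, whose starting points have a density bounded below. This packet contains $A_i\setminus B(z,2r)$.

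Let $Z$ be the probability that a further motion, started uniformly on $\partial B(z,2r)$, reaches $\partial B(z,11)$ without meeting the intersection of these packets. Reverse its last crossing from $\partial B(z,10r)$. From its first hit of $\partial B(z,3)$, the reversed path is a Brownian motion conditioned on an event of probability at least $c/n$. Hence $h(z)\ge cZ/n$. With $R=11/(2r)$ we obtain
$$\mathbb E\Big[h(z)^\lambda\prod_i\mu_i\Big]\ge c\,r^{2p}n^{-1}\,\mathbb E[(Z_R^{(p)})^\lambda].$$

Each $\mu_i/(nr^2)$ has an exponential tail. Truncating $\mu_i$ at $n^3r^2$ gives
$$\mathbb E[(Z_R^{(p)})^\lambda]\le Cn^C\,\mathbb E[h(z)^\lambda]+Ce^{-cn^2}.$$
Average over the $r^{-2}$ points of $\mathbb H_n$. By Proposition 4.2, the result is at most $Cn^Cr^{\xi(\lambda)}$. Thus $\bar\xi_p(\lambda)\ge\xi(\lambda)$. □

4.4. *Proof of Theorem 1.2.* We first prove the claim for a system, at $\omega$-almost every point of $B(0,10^{-4})$. It suffices to use the squares $Q(z)$ in place of discs, since the two notions of local dimension agree almost everywhere.

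*Upper bound.* We have $\omega(Q(z))\le h(z)$. By Proposition 4.2, the squares with $z\in\mathbb H_n$ and $\omega(Q(z))\le r_n^\gamma$ have expected total mass at most $Cr_n^{\kappa(\lambda)+\gamma(1-\lambda)}$. This is summable in $n$ if $\gamma>\kappa(\lambda)/(\lambda-1)$. Letting $\lambda\uparrow1$ shows that the upper local dimension is at most $\kappa'(1)=1$.

*Lower bound.* Fix $1<q\le2$, and let $b$ and $\varepsilon$ be small. Let $\omega_T$ be the conditional law of $X$, restricted to the event that $X\in B(0,1/50)$ and that $z_{T+2}(X)$ has at least $(1-\varepsilon)T$ good windows among $1,\dots,T$. By Proposition 2.7, the mass lost in $B(0,1/50)$ has expectation at most $Ce^{-cT}$.

Let $u\in\mathbb G_{T+2}$ have ancestors $z_n$. If window $n$ at $u$ is good, the probe passes from $\partial B(z_n,10r_n)$ to $\bar B(z_{n+1},10r_{n+1})$ without meeting some $A_j\cap\bar B(z_n,2r_n/5)$. Hence
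$$\omega_T(Q(u))\le\sum_J\prod_{n\in J}C\sum_jg_j^{z_n}(z_{n+1})\mathbf 1\{N_j(z_{n+1})\ge1\},$$
where $J$ runs over the subsets of $\{1,\dots,T\}$ with at least $(1-\varepsilon)T$ elements.

Take $q$th powers, sum over $u$, and condition successively from the inside. By Lemma 4.1(i), each $n\in J$ contributes a factor at most $Cb^{\kappa(q)}$. Each other $n$ contributes $b^{-2}$. So
$$\mathbb E\sum_u\omega_T(Q(u))^q\le C(b)\big(Cb^{(1-\varepsilon)\kappa(q)-2\varepsilon}\big)^T,$$
where the inner constant depends on neither $b$ nor $\varepsilon$.

Let $\gamma<\kappa(q)/(q-1)$. For small $b$ and $\varepsilon$, the squares of depth $T+2$ with $\omega(Q)\ge r_T^\gamma$ therefore have exponentially small expected mass in $B(0,10^{-4})$. By Borel–Cantelli, the lower local dimension is at least $\gamma$. Now let $q\downarrow1$.

*Paths of unit duration.* Harmonic measure has no atoms, so we may ignore the points $0,W^1_1,\dots,W^p_1$. Every other point of the intersection lies in a disc $B(v,10^{-4}s)$, with $v$ and $s$ rational, such that $\bar B(v,2s)$ contains none of these points.

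Inside $B(v,s)$, the set $W^i[0,1]$ coincides with the union of the first $k_i$ of the $(v,s,2s)$-pieces of $W^i$, for some $k_i\ge1$. For fixed $v,s,k_1,\dots,k_p$, these pieces form a rescaled system, given their endpoints. Their intersection is contained in the full intersection and agrees with it in $B(v,s)$. By the maximum principle, its harmonic measure dominates $\omega$ there.

There are countably many choices of the parameters. Local dimensions pass to absolutely continuous measures by the differentiation theorem, and the result follows. □

4.5. *Proof of Theorem 1.3.* Since $Z_R^{(p)}$ increases with $p$, we may take $p=2$. Use the mixture of systems from Section 4.3, and let $\zeta$ be the exit time of the probe from $B(0,20)$.

The event $\{X\in B(0,1/50),\ \tau<\zeta\}$ has positive probability. To see this, route the probe and color $1$ into $B(0,1/200)$ so that they are disjoint outside $B(0,1/100)$. Let color $2$ enter $B(0,1/200)$ as well, and apply Lemma 2.1.

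Repeat Step 1 of Section 3.2 with this event in place of the one defining $\beta$. Replace the condition $\Lambda(S,\sigma_z)\le K$ by $\sigma_z<\zeta$, and poor pairs by active pairs with $t<\zeta$. For large $T$ this gives
$$\mathbb E\sum_{\text{active},\ t<\zeta,\ \nu\le T}N^*\ge\frac{cT}{\log T}.$$

For such a pair $(t,j)$, let $i$ be the other color and $z=z_{T+1}(y)$. Given the exterior, $N_i(z)$ has mean at least $cN^*$, by (2.1). Moreover $N_j(z)\ge1$, and the event $H$ of Lemma 4.1(ii) holds at $z$. Each $z$ arises from at most two pairs, because fresh points of one color are $r_T/4$-separated. Therefore
$$\frac{cT}{\log T}\le\sum_{z\in\mathbb G_{T+1},\ |z|\le1/20}\mathbb E[N_1(z)N_2(z)\mathbf 1_H]\le Cr_{T+1}^{-2}\,\mathbb E\big[Z^{(2)}_{1/(80r_{T+1})}\big].$$
This is the claim along a geometric sequence of radii. The general case follows by monotonicity in $R$. □
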